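\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exple}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Seg}{\mathcal S}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Hu}{\mathcal H^1}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

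\title[Order and disorder in wrinkled shells]{Duality and uniqueness of wrinkle patterns for shells with curvature of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where the optimal defect measures of a simply connected floating shell are unique, for any integrable Gaussian curvature. They are non-unique in countably many convex cells. Outside the closed cells they all coincide with one absolutely continuous measure of rank one. The proof uses convex duality and a superposition principle for positive matrix-valued measures with prescribed double divergence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, let $\kappa\in L^1(\Omega)$ and set $Q(x)=|x|^2/2$. Write $\M(\Omega;\Sym_+)$ for the finite measures on $\Omega$ with values in the positive semidefinite symmetric $2\times2$ matrices. We study the problem
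\begin{equation}\label{primal}
\min\Big\{\tr\sigma(\Omega):\ \sigma\in\M(\Omega;\Sym_+),\quad -\dv\dv\sigma=\kappa\ \text{ in }\Omega\Big\}
\end{equation}
together with its dual
\begin{equation}\label{dual}
\max\Big\{\int_\Omega(\varphi-Q)\,\kappa\,dx:\ \varphi:\R^2\to\R\text{ convex},\quad \varphi=Q\ \text{ outside }\Omega\Big\}.
\end{equation}
Their solutions are called \emph{optimal measures} and \emph{optimal potentials}. We define the \emph{disordered region} as the open set
\[
\D=\{x\in\Omega:\ \sigma\ge cI\,dx\ \text{ near $x$, for some optimal $\sigma$ and some $c>0$}\}.
\]
Its connected components $C_1,C_2,\dots$ are the \emph{cells}. Two segments are said to \emph{cross} if they lie on different lines and their relative interiors meet. Our main result is the following.

\begin{thm}\label{main}
\begin{itemize}
\item[(i)] Each cell is convex, and every optimal potential is affine on it.
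\item[(ii)] There are a nonnegative $\lambda\in L^1(\Omega)$, vanishing on $\D$, and a unit vector field $\tau$ such that every optimal measure has the form
\[
\sigma=\lambda\,\tau\otimes\tau\,dx+\sum_{j\ge1}\sigma^j ,
\]
where $\sigma^j\in\M(\Omega;\Sym_+)$ is concentrated on $\overline{C_j}$ and $-\dv\dv\sigma^j=\kappa\1_{C_j}$. The first term does not depend on $\sigma$.
\item[(iii)] There is a family of pairwise non-crossing segments, disjoint from $\D$, on each of which every optimal potential is affine. Almost everywhere on their union $G$, the field $\tau$ is their direction and $\lambda$ is given by the one-dimensional problem \eqref{oneD} below. Almost everywhere in $\Omega\setminus(\D\cup G)$ we have $\lambda=\kappa=0$.
\end{itemize}
\end{thm}

\begin{cor}\label{unique}
The following are equivalent:
\begin{itemize}
\item[(a)] the optimal measure is unique;
\item[(b)] every optimal measure is absolutely continuous;
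\item[(c)] $\D=\emptyset$.
\end{itemize}
In particular, they hold if some optimal potential is not affine on any nonempty open set.
\end{cor}

When $\kappa$ has a sign, the cells depend only on $\Omega$.

\begin{thm}\label{sign}
If $\kappa>0$ a.e., the cells are the nonempty sets $\inte\conv(\partial E\cap\partial\Omega)$, where $E\subset\Omega$ is an open disc. So uniqueness holds if and only if no such disc touches $\partial\Omega$ at three points.

If $\kappa<0$ a.e., the cells are the nonempty interiors of the sets
\[
V_z=\{x\in\Omega:\ |x-z|=\dist(x,\partial\Omega)\},\qquad z\in\partial\Omega .
\]
So uniqueness holds in all convex domains and all $C^1$ domains, and fails in polygons with a reentrant corner.
\end{thm}

Problem \eqref{primal} was derived by Tobasco \cite{T} as a $\Gamma$-limit for a thin shallow shell, the graph of a function $p$, floating on a flat liquid bath. The limiting displacement $u$ minimizes the total trace of the \emph{defect measure}
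\begin{equation}\label{defect}
\mu=Dp\otimes Dp\,dx-2e(u),\qquad\text{subject to }\mu\ge0,
\end{equation}
where $e(u)$ is the symmetric gradient. If $\Omega$ is simply connected, this is \eqref{primal} with $\kappa=\det D^2p$ and $\sigma=\frac12\cof\mu$. Where $\sigma=\lambda\,\tau\otimes\tau\,dx$, the crests of the wrinkles run along $\tau$, and $\lambda$ is the density of area that they absorb. Experiments show regions where the wrinkles are reproducible, next to regions where they change from one trial to the next \cite{TT}. This leads to the question of where the optimal measure is unique.

The duality between \eqref{primal} and \eqref{dual} is due to \cite{T}, as is the \emph{method of stable lines}, which solves for $\sigma$ along the lines where an optimal potential is affine. That method gives partial uniqueness and regularity theorems, under hypotheses on the potential and on the arrangement of its lines. They are applied in \cite[Section 6]{T} to shells whose curvature has one sign, for which the potential is explicit. That section ends with a general conjecture on the conditional uniqueness of optimal measures. The convex hulls in Theorem \ref{sign} appear in \cite{TT} as regions that can support disorder, and shells of mixed curvature are listed there among the open questions.

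Theorem \ref{main} and Corollary \ref{unique} settle the uniqueness problem for all simply connected shells, with a condition that is necessary as well as sufficient. We assume nothing about the sign of $\kappa$, the regularity of the potential or the arrangement of the lines. In particular, optimal measures are unique and absolutely continuous on every open set where some optimal potential is nowhere locally affine. We do not obtain a closed formula for the potential when $\kappa$ changes sign.

\begin{exple}
Let $v=1-x_1^2/2-x_2^2$, $\Omega=\{v>0\}$ and $\kappa=-\partial_2^2(v^2)=4v-8x_2^2$, which changes sign. The measure $v^2e_2\otimes e_2\,dx$ and the potential $\max\{Q,\frac12+\frac14x_1^2\}$ both have value $\int_\Omega v^2$, so they are optimal. By Corollary \ref{unique} there is no other optimal measure.
\end{exple}

If $\Omega$ has holes, \eqref{defect} imposes compatibility conditions that \eqref{primal} does not contain. The dichotomy can then fail for the shell problem.

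\begin{exple}
In polar coordinates, let $\Omega=\{1<r<2\}$ and $p=r^2/2$. Let $U(r)$ be the angular mean of $u\cdot e_r$. The constraint in \eqref{defect} gives $U\le0$ and $U'\le r^2/2$. We have to maximize
\[
\int_\Omega\dv u=2\pi\Big(U(2)+\int_1^2U'\Big).
\]
Hence $u=\frac16(r^3-8)e_r$ is optimal, with $\mu=\frac{8-r^3}{3r}\,e_\theta\otimes e_\theta$. Moreover every optimal $\mu$ has $\mu e_r=0$, so there is no cell. But the field $w=-\frac23\cos2\theta\,e_r+(\frac43-\frac r2)\sin2\theta\,e_\theta$ satisfies $e(w)=\frac{2-r}r\cos2\theta\,e_\theta\otimes e_\theta$. Thus $u+\e w$ is also optimal for small $\e$.
\end{exple}

Problem \eqref{primal} is a second-order analogue of the minimal flow problem of optimal transport. In the first-order theory the optimal density is a superposition of segments, and this yields its uniqueness \cite{A,BB,FM}. When the boundary exchanges mass with the domain, the segments are sorted by their interior or boundary origin, as in \cite[Section 3]{DJ}. We sort the pieces of an optimal measure in the same way. However, second-order minimizers need not decompose along transport rays, as Bo{\l}botowski and Bouchitt\'e observed in their study of the link with martingale transport \cite{BoB}. We therefore prove a superposition principle in which two-dimensional pieces are allowed (Section \ref{sec:super}), by a Hahn--Banach argument of the type used by Strassen \cite{S}.

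The cells are analogous to the convex components of martingale transport \cite{GKL,DT,OS}. From Ob{\l}\'oj and Siorpaes \cite{OS} we take asymptotically affine sequences and their gluing property, Lemma \ref{glue}(a). Those works describe couplings of two given measures, and not the matrix-valued measure $\sigma$.

\medskip
{\it Notation.} We fix a closed disc $B$ containing $\overline\Omega$ in its interior, and extend $\kappa$ and all measures on $\Omega$ by zero. We write $\Sym$ for the symmetric matrices, $\ri$ for relative interior, and $\K$ for the cone of convex functions in $C^2(B)$. For $\psi\in C^2(B)$, $z\in B$ and a measure $\sigma$ we set
\[
q_\sigma(\psi)=\int D^2\psi:d\sigma,\qquad \psi^z(x)=\psi(x)-\psi(z)-D\psi(z)\cdot(x-z).
\]

\section{Duality and optimality conditions}

Since $\Omega$ is Lipschitz, a partition of unity gives a field $b\in C_c^\infty(\R^2;\R^2)$ that points outwards and is uniformly transversal to $\partial\Omega$. For some $c>0$ and all small $\delta>0$, the map $\Phi_\delta=\mathrm{id}+\delta b$ then satisfies $\dist(\Phi_\delta(x),\Omega)\ge c\delta$ for $x\notin\Omega$. Let $\omega_\delta$ be a standard mollifier of radius $\delta^2$. For a Lipschitz function $V$ vanishing outside $\Omega$, put
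\[
R_\delta V=(\omega_\delta*V)\circ\Phi_\delta .
\]
For small $\delta$ we have $R_\delta V\in C_c^\infty(\Omega)$. Moreover $R_\delta V\to V$ uniformly, and
\begin{equation}\label{chain}
D^2R_\delta V=D\Phi_\delta^T\,(\omega_\delta*D^2V)(\Phi_\delta)\,D\Phi_\delta+O(\delta)\quad\text{uniformly}.
\end{equation}

Let $\varphi$ be admissible in \eqref{dual}. By \eqref{chain}, for a large constant $\Lambda$ the smooth functions
\[
\varphi_\delta=R_\delta(\varphi-Q)+(1+\Lambda\delta)Q
\]
satisfy
\begin{equation}\label{phidelta}
D^2\varphi_\delta\ge D\Phi_\delta^T\,(\omega_\delta*D^2\varphi)(\Phi_\delta)\,D\Phi_\delta\ge0 .
\end{equation}
They converge to $\varphi$ uniformly on $B$. For $z\notin\Omega$, let $\ell_z(x)=z\cdot x-|z|^2/2$ be the tangent plane of $Q$ at $z$. Then
\begin{equation}\label{above}
\varphi\ge\ell_z\quad\text{on }\R^2 .
\end{equation}
This follows from convexity if $z\notin\overline\Omega$, and by taking limits if $z\in\partial\Omega$.

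The next proposition is the duality theorem of \cite{T}. We prove it in the form that we need.

\begin{proposition}\label{duality}
Problems \eqref{primal} and \eqref{dual} have solutions and the same value. If $\sigma$ and $\varphi$ are optimal, then $q_\sigma(\varphi_\delta)\to0$ as $\delta\to0$.
\end{proposition}

\begin{proof}
Admissible potentials are uniformly Lipschitz on $B$, so \eqref{dual} has a maximum $M\ge0$. For admissible $\sigma$ and $\varphi$,
\begin{equation}\label{weak}
0\le q_\sigma(\varphi_\delta)\longrightarrow\tr\sigma(\Omega)-\int_\Omega(\varphi-Q)\kappa\,dx .
\end{equation}
For $A\in C_0(\Omega;\Sym)$, let $N(A)$ be the least $t\ge0$ with $A\le tI$ everywhere. If $v\in C_c^\infty(\Omega)$ and $t>N(-D^2v)$, then $Q+v/t$ is admissible. Hence $\int\kappa v\le M\,N(-D^2v)$. By the Hahn--Banach theorem, the functional $-D^2v\mapsto\int\kappa v$ extends to a linear functional on $C_0(\Omega;\Sym)$ bounded above by $MN$. The extension is a measure $\sigma\ge0$, admissible in \eqref{primal}, with $\tr\sigma(\Omega)\le M$. All the claims now follow from \eqref{weak}.
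\end{proof}

\begin{lemma}\label{replace}
Let $\sigma$ be optimal and $0\le\chi\in C_c(\Omega)$. If $\int\chi\Delta\psi\,dx\le q_\sigma(\psi)$ for all $\psi\in\K$, then there is an optimal measure $\sigma'\ge\chi I\,dx$.
\end{lemma}

\begin{proof}
The functional $D^2\psi\mapsto q_\sigma(\psi)-\int\chi\Delta\psi$ is positive on a subspace of $C(B;\Sym)$ that contains the order unit $I=D^2Q$. It therefore extends to a positive functional, that is, to a measure $\sigma''\ge0$ on $B$. The measure $\sigma'=\sigma''+\chi I\,dx$ satisfies $q_{\sigma'}=q_\sigma$. For an optimal $\varphi$,
\[
\tr\sigma'(B\setminus\Omega)\le q_{\sigma'}(\varphi_\delta)=q_\sigma(\varphi_\delta)\to0 .
\]
So $\sigma'$ is concentrated on $\Omega$ and is admissible. It is optimal because $q_{\sigma'}(Q)=q_\sigma(Q)$.
\end{proof}

\section{A superposition principle}\label{sec:super}

Let $z\in B$ and let $P$ be a finite nonnegative measure on $B$. We call $\varsigma\in\M(B;\Sym_+)$ \emph{elementary}, with \emph{root} $z$ and \emph{target} $P$, if
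\[
q_\varsigma(\psi)=\int\psi^z\,dP\qquad\text{for all }\psi\in C^2(B).
\]
Its \emph{body} is $Z=\conv(\{z\}\cup\spt P)$. By Taylor's formula, one such measure is $T(z,P)$, defined by
\[
\int A:dT(z,P)=\int\!\!\int_0^1(1-t)\,(x-z)\cdot A\big(z+t(x-z)\big)(x-z)\,dt\,dP(x).
\]

\begin{lemma}\label{elem}
An elementary measure $\varsigma$ is concentrated on its body $Z$. It vanishes if $Z$ is a point. If $Z$ is a segment of direction $\tau$, then $\varsigma=h\,\tau\otimes\tau\,\Hu|_Z$ for an integrable function $h\ge0$.
\end{lemma}

\begin{proof}
If the half-plane $\{n\cdot x>c\}$ misses $Z$, the test function $(n\cdot x-c)_+^3$ shows that $\varsigma n=0$ on it. Every point outside $Z$ lies in two such half-planes with independent normals. This proves the first claim.

If $Z\subset\{n\cdot x=c\}$, the test function $(n\cdot x-c)^2$ gives $\varsigma n=0$. So $\varsigma=0$ when $Z$ is a point. When $Z$ is a segment, $\varsigma$ is a scalar measure times $\tau\otimes\tau$, and test functions of $\tau\cdot x$ determine this scalar measure. Hence $\varsigma=T(z,P)$, which has the stated form.
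\end{proof}

A \emph{decomposition} of an admissible measure $\sigma$ consists of a finite measure $\eta$ on a standard Borel space $Y$ and a measurable family of elementary measures $\sigma_y$, with roots $z_y$ and targets $P_y$, such that:
\begin{itemize}
\item[(D1)] $\sigma=\int\sigma_y\,d\eta(y)$;
\item[(D2)] for a.e.\ $y$, either $z_y\in\Omega$ and $P_y$ is a probability with barycenter $z_y$, or $z_y\notin\Omega$ and $P_y$ is concentrated on $\Omega$;
\item[(D3)] the restrictions $\alpha_y=\delta_{z_y}|_\Omega$ and $\beta_y=P_y|_\Omega$ satisfy $\int\alpha_y\,d\eta=\kappa^+dx$ and $\int\beta_y\,d\eta=\kappa^-dx$.
\end{itemize}
By (D2), $-\dv\dv\sigma_y=\alpha_y-\beta_y$ in $\Omega$. Given decompositions of $\sigma$ and $\sigma'$, their disjoint union with weights $\frac12$ is a decomposition of $(\sigma+\sigma')/2$.

\begin{proposition}\label{super}
Every optimal measure has a decomposition.
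\end{proposition}

\begin{proof}
Write $\sigma=a\,|\sigma|$, where $|\sigma|=\tr\sigma$, $a(x)\ge0$ and $\tr a(x)=1$. Fix an optimal potential $\varphi$. Let $Y$ be the disjoint union of the compact sets $Y'=\overline\Omega$ and $Y''=B\setminus\Omega$, and let $z_y$ be the point $y$ itself. Consider the vector space of continuous maps $H:Y\to C^2(B)$, $y\mapsto H_y$, such that
\[
H_y(y)=0\quad\text{and}\quad DH_y(y)=0\qquad\text{for }y\in Y''.
\]
Let $m(H)$ be the maximum of $(-H_y(x))^+$ over $y\in Y'$ and $x\in B\setminus\Omega$.

\smallskip
\noindent{\bf Step 1.} We claim that
\begin{multline}\label{key}
-\int_\Omega H_x(x)\,\kappa^+dx\le\int_\Omega\max_{y\in Y}\big(a(x):D^2H_y(x)\big)\,d|\sigma|\\
+\int_\Omega\max_{y\in Y}\big(-H_y(x)\big)\,\kappa^-dx+m(H)\int_\Omega\kappa^+dx .
\end{multline}
Choose $k\ge\sup_{y,x}\|D^2H_y(x)\|$ and define on $B$
\[
V=\min\Big\{\min_{y\in Y'}\big(H_y+m(H)\big),\ \min_{y\in Y''}\big(H_y+k(\varphi-\ell_y)\big)\Big\}.
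\]
This function is Lipschitz. At a point $x\in B\setminus\Omega$ we have $(\varphi-\ell_y)(x)=|x-y|^2/2$. So all the competing terms are nonnegative at $x$, and the one with $y=x\in Y''$ is zero. Hence $V=0$ on $B\setminus\Omega$, and we extend $V$ by zero. By \eqref{above},
\begin{equation}\label{Vbounds}
\min_{y\in Y}H_y(x)\le V(x)\le H_x(x)+m(H)\qquad\text{for }x\in\Omega .
\end{equation}

On $B$, the function $W=V-k\varphi$ is a minimum of functions of the form $H_y+(\text{concave})$. It is therefore semiconcave, and the singular part of $D^2W$ is nonpositive. At each interior point, $W$ is touched from above by some $H_y$ plus an affine function. At a point $x$ of twice differentiability this gives $D^2W(x)\le D^2H_y(x)$ for some $y$. Thus, for every constant matrix $A\ge0$,
\[
A:D^2W\le\max_{y\in Y}\big(A:D^2H_y\big)\,dx\quad\text{as measures in }\inte B.
\]
Now use \eqref{chain}, \eqref{phidelta} and the uniform continuity of $(y,x)\mapsto D^2H_y(x)$. Uniformly in $x\in\Omega$, we obtain
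\[
a(x):D^2R_\delta V(x)\le k\,a(x):D^2\varphi_\delta(x)+\max_{y\in Y}\big(a(x):D^2H_y(x)\big)+o(1).
\]
Integrate against $|\sigma|$. The left side gives $-\int\kappa R_\delta V$, which tends to $-\int\kappa V$. The first term on the right gives $k\,q_\sigma(\varphi_\delta)$, which tends to $0$. Together with \eqref{Vbounds}, this proves \eqref{key}.

\smallskip
\noindent{\bf Step 2.} Map $H$ to the element $(a:D^2H,\,-H,\,-H)$ of
\[
L^1\big(|\sigma|;C(Y)\big)\times L^1\big(\kappa^-dx;C(Y)\big)\times C\big(Y'\times(B\setminus\Omega)\big).
\]
The right side of \eqref{key} is a continuous sublinear functional of this triple. By \eqref{key}, applied to $\pm H$, the left side is a well-defined linear functional on the image. Extend it by the Hahn--Banach theorem, keeping the bound.

A linear functional on $L^1(\gamma;C(Y))$ bounded above by $F\mapsto\int\max_yF\,d\gamma$ is integration against a nonnegative measure on $Y\times\Omega$ with second marginal $\gamma$. This follows from the usual description of the dual space by weakly measurable families of measures on $Y$. We thus obtain nonnegative measures $\pi_1,\pi_2$ on $Y\times\Omega$, with second marginals $|\sigma|$ and $\kappa^-dx$, and a finite nonnegative measure $\pi_3$ on $Y'\times(B\setminus\Omega)$, such that for all $H$
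\begin{equation}\label{lifted}
\int a(x):D^2H_y(x)\,d\pi_1=\int H_y(x)\,d(\pi_2+\pi_3)-\int_\Omega H_x(x)\,\kappa^+dx .
\end{equation}

\smallskip
\noindent{\bf Step 3.} Let $\eta$ be the sum of the first marginals of the $\pi_i$ and of the measure $\kappa^+dx$ on $Y'$. Write the latter as $w\eta$. Disintegrating $a\pi_1$ and $\pi_2+\pi_3$ with respect to $\eta$ gives families $\sigma_y$ and $P_y$.

Let $f\in C(Y)$ and let $\psi$ run through a countable dense subset of $C^2(B)$. In \eqref{lifted} take $H_y=f(y)\psi$ on $Y'$ and $H_y=f(y)\psi^y$ on $Y''$. For a.e.\ $y$ and all $\psi$ we get
\[
q_{\sigma_y}(\psi)=\int\psi\,dP_y-w(y)\psi(y)\ \text{ on }Y',\qquad q_{\sigma_y}(\psi)=\int\psi^y\,dP_y\ \text{ on }Y''.
\]
If $y\in Y'$ and $w(y)=0$, the choices $\psi=1$ and $\psi=Q$ give $P_y=0$ and $\sigma_y=0$. We may therefore renormalize so that $\eta=\kappa^+dx$ and $w=1$ on $Y'$. Affine $\psi$ then show that $P_y$ is a probability with barycenter $y$, so $\sigma_y$ is elementary. For $y\in Y''$, the target $P_y$ comes from $\pi_2$ alone and is concentrated on $\Omega$. Properties (D1)--(D3) follow.
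\end{proof}

\section{The disordered region}

A sequence $(\psi_n)\subset\K$ is \emph{$\sigma$-null} if $q_\sigma(\psi_n)\to0$. It is \emph{asymptotically affine} on a set $A$ if there are affine functions $l_n$ with $\psi_n-l_n\to0$ pointwise on $A$. For any $w\in B$ the functions $\psi_n^w$ are nonnegative and convex, so the set $\{x:\psi^w_n(x)\to0\}$ is convex.

\begin{lemma}\label{glue}
\begin{itemize}
\item[(a)] If $(\psi_n)$ is asymptotically affine on two convex sets whose relative interiors meet, then it is asymptotically affine on their convex hull.
\item[(b)] If $\varsigma$ is elementary with body $Z$, every $\varsigma$-null sequence is asymptotically affine on $\ri Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $w$ lie in both relative interiors. For $x$ in one of the sets, write $w=(1-t)x+tx'$ with $x'$ in the same set and $0<t<1$. Then
\[
(1-t)\psi_n^w(x)+t\psi_n^w(x')=(1-t)\psi_n(x)+t\psi_n(x')-\psi_n(w)\to0 .
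\]
So $\psi^w_n\to0$ on both sets, and hence on their convex hull.

(b) We have $\int\psi_n^z\,dP\to0$. The convex set $\{x\in Z:\psi^z_n(x)\to0\}$ contains $z$. By Jensen's inequality it also contains the barycenter of $P|_E$ for each disc $E$ with $P(E)>0$. So it is dense in $Z$, and therefore contains $\ri Z$.
\end{proof}

Call an open convex set $U\subset B$ \emph{$\sigma$-flat} if every $\sigma$-null sequence has a subsequence that is asymptotically affine on $U$. Call $U$ \emph{flat} if it is $\sigma$-flat for some optimal $\sigma$.

\begin{lemma}\label{flat}
Every optimal potential is affine on every flat set, and $\D$ is the union of the flat sets.
\end{lemma}

\begin{proof}
Let $U$ be $\sigma$-flat, with $\sigma$ optimal, and let $\varphi$ be optimal. The functions $\varphi_\delta$ give a $\sigma$-null sequence converging to $\varphi$. So $\varphi$ is affine on $U$. In particular $U$ misses the exterior of $\Omega$, and thus $U\subset\Omega$.

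Let $0\le\chi\in C^\infty_c(U)$. If $(\psi_n)$ is asymptotically affine on $U$, the convex functions $\psi_n-l_n$ tend to $0$ locally uniformly there. Hence $\int\chi\Delta\psi_n=\int(\psi_n-l_n)\Delta\chi\to0$. So no $\sigma$-null sequence has $\int\chi\Delta\psi_n=1$ for all $n$. By homogeneity there is $c>0$ with $c\int\chi\Delta\psi\le q_\sigma(\psi)$ on $\K$. Lemma \ref{replace} gives $U\subset\D$.

Conversely, let $\sigma$ be optimal with $\sigma\ge cI\,dx$ on a disc $E$ of center $w$ and radius $r$. By convexity and the divergence theorem, a $\sigma$-null sequence satisfies
\[
\int_{\partial E}\psi_n^w\le r\int_{\partial E}\partial_r\psi^w_n=r\int_E\Delta\psi_n\to0 .
\]
The functions $\psi^w_n$ are nonnegative and subharmonic, so they tend to $0$ in $E$. Thus $E$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
If a $\sigma$-flat set meets a $\sigma'$-flat set, their convex hull is $\frac{\sigma+\sigma'}2$-flat by Lemma \ref{glue}(a). Two points of a cell are joined by a finite chain of overlapping flat sets, so they lie in a single flat set. Lemma \ref{flat} gives both claims.
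\end{proof}

Now fix a decomposition of an optimal $\sigma$, with bodies $Z_y$. The map $y\mapsto Z_y$ is measurable into the compact space of nonempty compact convex subsets of $B$, with the Hausdorff distance. Let $Y_0$ be the set of $y$ for which $Z_y$ is a nondegenerate segment disjoint from $\D$. Let $\Seg$ be the support of the image of $\eta|_{Y_0}$. It is a compact family of segments, possibly degenerate, all disjoint from $\D$.

\begin{proposition}\label{bodies}
For a.e.\ $y\notin Y_0$, either $Z_y$ is a point or $\ri Z_y$ is contained in a cell. No two nondegenerate segments of $\Seg$ cross, and every optimal potential is affine on each of them.
\end{proposition}

\begin{proof}
By (D1), every $\sigma$-null sequence has a subsequence that is $\sigma_y$-null for a.e.\ $y$. By Lemma \ref{glue}(b), this subsequence is asymptotically affine on $\ri Z_y$ for a.e.\ $y$. We call these bodies \emph{good} for the subsequence. Almost every $Z_y$ belongs to the support $\mathcal Z$ of the image of $\eta$. Whatever the sequence, each $Z\in\mathcal Z$ is a limit of good bodies, and each $Z\in\Seg$ is a limit of good segments. Applied to $\varphi_\delta$, this shows that an optimal $\varphi$ is affine on each $Z\in\mathcal Z$.

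Suppose that $Z\in\mathcal Z$ has interior points, and let $E$ be a disc with $\overline E\subset\inte Z$. Every convex set close enough to $Z$ contains $E$. So $E$ is $\sigma$-flat, and $\inte Z\subset\D$.

Suppose that $Z\in\mathcal Z$ is a nondegenerate segment meeting $\D$. Take $w\in Z$ and a $\sigma'$-flat disc $E$ of center $w$ and radius $r$, with $\sigma'$ optimal. Any $x\in\ri Z$ can be written $x=(1-t)w+tw'$ with $w'\in Z$ and $0\le t<1$. Set $\e=(1-t)r/2$. Given a $\frac{\sigma+\sigma'}2$-null sequence, choose a good body $Z_y$ whose relative interior contains points at distance less than $\e$ from $w$ and from $w'$. By Lemma \ref{glue}(a), a subsequence is asymptotically affine on $\conv(E\cup\ri Z_y)$. This set contains the disc of center $x$ and radius $\e$, which is therefore flat. So $\ri Z\subset\D$. In both cases $\ri Z$ is connected, so it lies in one cell.

Finally, suppose that $Z,Z'\in\Seg$ cross at $x$. All segments close enough to $Z$ and $Z'$ also cross, and the convex hull of their relative interiors contains a fixed disc around $x$. By Lemma \ref{glue}(a) this disc is $\sigma$-flat. So $x\in\D$, a contradiction.
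\end{proof}

For $j\ge1$, let $Y_j$ be the set of $y$ such that $Z_y$ is not a point and $\ri Z_y\subset C_j$. For $j\ge0$, put $\sigma^j=\int_{Y_j}\sigma_y\,d\eta$. By Lemma \ref{elem} and Proposition \ref{bodies}, $\sigma=\sum_{j\ge0}\sigma^j$, and $\sigma^j$ is concentrated on $\overline{C_j}$ for $j\ge1$.

The measures $-\dv\dv\sigma^j=\int_{Y_j}(\alpha_y-\beta_y)\,d\eta$ are absolutely continuous by (D3), and their sum is $\kappa\,dx$. They are concentrated on $\overline{C_j}$ for $j\ge1$, and outside $\D$ for $j=0$. Since each $\partial C_j$ is Lebesgue null, we get
\begin{equation}\label{split}
-\dv\dv\sigma^j=\kappa\1_{C_j}\quad(j\ge1),\qquad\int_{Y_0}(\alpha_y-\beta_y)\,d\eta=\kappa\1_{\Omega\setminus\D}\,dx .
\end{equation}
It remains to study $\sigma^0$.

\section{Uniqueness and absolute continuity in the ordered region}

In this section $\Seg$ is a compact family of segments whose nondegenerate members do not cross. Let $\Lin$ be the set of lines carrying the nondegenerate members. Let $G_L$ be the union of those lying on $L$, and $G=\bigcup_LG_L$. Segments on the same line may overlap. The following change of variables is similar to those used along transport rays, for instance in \cite{FM}.

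\begin{lemma}\label{fubini}
Almost every $x\in G$ belongs to $G_L$ for exactly one line $L=L(x)$. There are a $\sigma$-finite measure $\nu$ on $\Lin$ and a measurable family of functions $\rho_L$, each the modulus of a nonzero affine function on $L$, such that
\begin{equation}\label{coarea}
\int_Gf\,dx=\int_\Lin\int_{G_L}f\rho_L\,d\Hu\,d\nu(L)\qquad\text{for all Borel }f\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
For rationals $a<b$, consider the members of $\Seg$ that are graphs, with slope in $[-1,1]$, over an $x_1$-interval containing $[a,b]$. Do the same with the axes exchanged. This covers the nondegenerate members by countably many compact classes $\Seg_n$.

Fix a class, say of the first kind. Write its lines as $x_2=t+s(x_1-c)$, with $c=(a+b)/2$. Two different lines cannot meet over $]a,b[$, so $|s-s'|\le2|t-t'|/(b-a)$. Thus $s$ is a Lipschitz function of $t$ on a compact set $T_n$. Extend it to a Lipschitz function on $\R$. The map
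\[
\Psi_n(x_1,t)=\big(x_1,\ t+s(t)(x_1-c)\big)
\]
is locally Lipschitz, with Jacobian $|1+s'(t)(x_1-c)|$.

The members of $\Seg_n$ on the line $L_t$ of parameter $t$ project onto an interval $[e^-(t),e^+(t)]$. The functions $e^\pm$ are semicontinuous, so their graphs are null, and so are the images of these graphs under $\Psi_n$. Let $N$ be the union of these images over all $n$. Every point of $G_L\setminus N$ is relatively interior to a nondegenerate member of $\Seg$ lying on $L$. As there are no crossings, it belongs to no other $G_{L'}$. The set $\{(x,L):x\in G_L\}$ is $\sigma$-compact, so $x\mapsto L(x)$ is measurable.

Let $T_n'$ consist of the $t\in T_n$ whose line occurs in no earlier class. Apply the area formula to $\Psi_n$ on the set $\{t\in T_n',\ \Psi_n(x_1,t)\in G_{L_t}\}$, and sum over $n$. The total multiplicity is $1$ a.e.\ on $G$. This gives \eqref{coarea}, where $\nu$ is the sum of the images of $dt|_{T_n'}$ and $\rho_{L_t}=|1+s'(t)(x_1-c)|/\sqrt{1+s(t)^2}$.
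\end{proof}

A \emph{chord} of a line $L$ is a connected component of $L\cap\Omega$. Primes denote derivatives with respect to arc length, and $\tau_L$ is a unit vector along $L$.

\begin{proposition}\label{ordered}
Fix a decomposition of an optimal $\sigma$. Assume that $G\cap\D=\emptyset$ and that $Z_y\in\Seg$ for a.e.\ $y\in Y_0$. Then $\kappa=0$ a.e.\ outside $\D\cup G$, and
\[
\sigma^0=\1_G\,\frac{h_{L(x)}(x)}{\rho_{L(x)}(x)}\;\tau_{L(x)}\otimes\tau_{L(x)}\,dx .
\]
Here, for $\nu$-a.e.\ $L$ and on each chord $J$ of $L$, the function $h_L$ is the unique solution of
\begin{equation}\label{oneD}
\min\Big\{\int_Jh:\ h\ge0,\quad -h''=\kappa\rho_L\1_{G_L}\ \text{ in }J\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: absolute continuity.} For $y\in Y_0$, let $L_y$ be the line containing $Z_y$. By (D2) the measure $\alpha_y+\beta_y$ is nonzero, and it is concentrated on $G_{L_y}$. If $\mathcal B\subset\Lin$ is $\nu$-null, then $\bigcup_{L\in\mathcal B}G_L$ is Lebesgue null by \eqref{coarea}. So (D3) gives $\eta\{y\in Y_0:L_y\in\mathcal B\}=0$. We can therefore disintegrate $\eta|_{Y_0}=\int\eta_L\,d\nu(L)$, with $\eta_L$ concentrated on $\{L_y=L\}$. By Lemma \ref{elem},
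\[
\int\sigma_y\,d\eta_L=h_L\,\tau_L\otimes\tau_L\,\Hu|_L
\]
for $\nu$-a.e.\ $L$, where $h_L\ge0$ is integrable and vanishes outside $G_L\cap\Omega$. Integrating in $L$ and using \eqref{coarea} gives the formula for $\sigma^0$.

\smallskip
\noindent{\bf Step 2: the equation.} By \eqref{split}, $\kappa\1_{\Omega\setminus\D}$ vanishes a.e.\ outside $G$. By (D3), for a.e.\ $y\in Y_0$ the measures $\alpha_y,\beta_y$ do not charge the exceptional null set of Lemma \ref{fubini}. So they are concentrated on $\{x:L(x)=L_y\}$. Hence \eqref{split} and \eqref{coarea} give two disintegrations of $\kappa\1_G\,dx$ along the map $x\mapsto L(x)$. They must agree:
\[
\int(\alpha_y-\beta_y)\,d\eta_L=\kappa\rho_L\,\Hu|_{G_L}\qquad\text{for $\nu$-a.e.\ }L.
\]
Since $-\dv\dv\sigma_y=\alpha_y-\beta_y$ in $\Omega$, we obtain $-h_L''=\kappa\rho_L\1_{G_L}$ on each chord $J$. The right side is integrable, so all solutions belong to $C^1(\overline J)$.

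\smallskip
\noindent{\bf Step 3: minimality.} Let $\varphi$ be optimal. Since $q_{\sigma^0}(\varphi_\delta)\to0$, there is a sequence $\delta\to0$ along which $\int_Lh_L\varphi_\delta''\to0$ for $\nu$-a.e.\ $L$. A competitor in \eqref{oneD} has the form $h_L+A\ge0$, with $A$ affine. The restriction of $\varphi_\delta-(1+\Lambda\delta)Q$ to $J$ has compact support. Therefore
\[
(1+\Lambda\delta)\int_JA=\int_JA\,\varphi_\delta''\ge-\int_Jh_L\varphi_\delta''\longrightarrow0 .
\]
So $\int_JA\ge0$, and $h_L$ is a minimizer.

\smallskip
\noindent{\bf Step 4: uniqueness.} Two minimizers $h,\tilde h$ differ by an affine function $A$ with zero integral. So $A$ vanishes at the midpoint of $J$. The minimizer $(h+\tilde h)/2$ vanishes at some $s_0\in\overline J$, since otherwise we could subtract a constant from it. Thus $h(s_0)=\tilde h(s_0)=0$. If $s_0$ is not the midpoint, $A$ has two zeros. If it is the midpoint, it is an interior minimum of both $h$ and $\tilde h$, so $A'=0$. In both cases $A=0$.
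\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
In view of \eqref{split} and Propositions \ref{bodies} and \ref{ordered}, we only need to show that $\sigma^0$ does not depend on $\sigma$ or on its decomposition. Take decompositions of two optimal measures $\sigma$ and $\tilde\sigma$. Their union decomposes $(\sigma+\tilde\sigma)/2$. Let $\Seg$ be the family of segments associated with this union. By Proposition \ref{bodies}, it satisfies the assumptions of Proposition \ref{ordered} for both $\sigma$ and $\tilde\sigma$. The objects $\nu$, $\rho_L$, $G_L$ and the problems \eqref{oneD} are then the same for the two measures. Hence $\sigma^0=\tilde\sigma^0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unique}]
By Theorem \ref{main}(ii), (c) implies (a) and (b). Suppose that $\D\ne\emptyset$. Take an optimal $\sigma$ with $\sigma\ge cI\,dx$ on a disc $E$ of center $w$. Choose $0\le\chi\in C_c^\infty(E)$ with $\chi(w)>0$, and set $u=\chi\1_{\{x_1>w_1\}}e_1$. Then $e(u)$ is the sum of a bounded density and the nonnegative singular measure $\chi\,e_1\otimes e_1\,\Hu|_{\{x_1=w_1\}}$. Moreover $\dv\dv\cof e(u)=0$, and $\tr\cof e(u)=\dv u$ has total integral zero. So $\sigma+\e\cof e(u)$ is optimal for all small $\e>0$, and it is not absolutely continuous. Thus (a) and (b) both fail. The last assertion follows from Theorem \ref{main}(i).
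\end{proof}

\section{The case of curvature of one sign}

\begin{proof}[Proof of Theorem \ref{sign}]
Fix an optimal $\varphi$, an optimal $\sigma$, and the decomposition constructed in Proposition \ref{super}.

\smallskip
\noindent{\bf Positive curvature.} Here $\kappa^-=0$. So the nonzero pieces are indexed by their roots $x\in\Omega$, with $\eta=\kappa\,dx$, and $P_x$ is concentrated outside $\Omega$. For an open disc $E\subset\Omega$ of center $c$ and radius $r$, set
\[
F_E=\conv(\partial E\cap\partial\Omega),\qquad l_E=Q+\tfrac12\big(r^2-|\cdot-c|^2\big).
\]
The function $l_E$ is affine, and $l_E\le Q$ outside $\Omega$. So $\max\{\varphi,l_E\}$ is admissible, and optimality gives $\varphi\ge l_E$. Equality holds on $\partial E\cap\partial\Omega$, hence on $F_E$ by convexity. It follows that the sets $\inte F_E$ are contained in $\Omega$ and pairwise disjoint.

Let $C$ be a cell, and let $l$ be the affine function equal to $\varphi$ on $C$. Then $l\le\varphi$ everywhere, so $\{l>Q\}\subset\Omega$. For a.e.\ $x\in C$ we have $Z_x\subset\overline C$ by Proposition \ref{bodies}. So $P_x$ is concentrated on $\{l=Q\}\setminus\Omega$ and has barycenter $x$. Thus $E=\{l>Q\}$ is a nonempty disc and $C\subset F_E$.

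It remains to show that $\inte F_E\subset\D$. Each point of $\inte F_E$ is interior to a convex polygon $\Pi$ with vertices in $\partial E\cap\partial\Omega$. For $x\in\inte\Pi$, choose measurably a probability $P'_x$ on the vertices that charges all of them and has barycenter $x$. The one of maximal entropy will do. The measure $T(x,P_x')$ is concentrated on $\inte\Pi$, and its total trace is $l_E(x)-Q(x)$. On the other hand,
\[
\tr\sigma_x(\Omega)=\int Q\,dP_x-Q(x)=\int\varphi\,dP_x-Q(x)\ge l_E(x)-Q(x).
\]
So replacing $\sigma_x$ by $T(x,P'_x)$ for $x\in\inte\Pi$ gives a decomposition of an optimal measure. In it, the body $\Pi$ has positive weight. Proposition \ref{bodies} yields $\inte\Pi\subset\D$.

\smallskip
\noindent{\bf Negative curvature.} By \eqref{above}, the least admissible potential is
\[
\sup_{z\notin\Omega}\ell_z=Q-\tfrac12\dist(\cdot,\R^2\setminus\Omega)^2 .
\]
It is therefore the optimal potential $\varphi$, as found in \cite{T}. At a point of $\Omega$ where $\varphi$ is differentiable, $D\varphi$ is the unique nearest boundary point. So each cell lies in some $V_z$. Also $V_z\cup\{z\}=\{\varphi=\ell_z\}$, so the sets $\inte V_z$ are convex and pairwise disjoint.

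It remains to show that $\inte V_z\subset\D$. All roots now lie outside $\Omega$. Along a sequence $\delta\to0$ we have $q_{\sigma_y}(\varphi_\delta)\to0$ for a.e.\ $y$. Since $\varphi_\delta=(1+\Lambda\delta)Q$ near $z_y$, this gives $\int(\varphi-\ell_{z_y})\,dP_y=0$. Hence $P_y$ is concentrated on $\{\varphi=\ell_{z_y}\}$, and only pieces with root $z$ have targets charging $\inte V_z$. By (D3), the integral of the pieces with root $z$ is an elementary measure $\varsigma\le\sigma$ with target $|\kappa|\1_{V_z}dx$. If $\inte V_z\ne\emptyset$, its body is $\overline{V_z}$. By Lemma \ref{glue}(b), $\inte V_z$ is then $\sigma$-flat.

Finally, if $\Omega$ is convex or $C^1$, a disc in $\Omega$ touching $\partial\Omega$ at $z$ is tangent to a fixed line through $z$. So $V_z$ lies on a line. At a reentrant corner $z$ of a polygon, $V_z$ contains a small open sector.
\end{proof}

\end{document}
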